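\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Cx}{\mathbf{C}}
\newcommand{\LF}{\mathbf{L}F}
\newcommand{\RU}{\mathbf{R}U}
\newcommand{\ModR}{\mathrm{Mod}\textrm{-}R}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Pow}{\mathfrak{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\pd}{pd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Big cotilting modules and Grothendieck categories]{A short proof of the correspondence between big cotilting modules and tilted Grothendieck categories}
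\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of \v{S}\v{t}ov\'\i\v{c}ek's theorem that big $n$-cotilting modules correspond bijectively to Grothendieck categories equipped with an injective cogenerator and a tilting object of projective dimension at most $n$. The accompanying derived equivalence, Quillen equivalence and equivalence of derivators are included. The proof rests on one adjunction and one cardinality estimate. It assumes no results about cotilting modules, and in particular it does not assume their pure-injectivity.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A tilting object $T$ of a Grothendieck category $\G$ identifies $\D(\G)$ with the derived category of the ring $R=\End_\G(T)$. What does one need to know about $R$ in order to recover $\G$? When $T$ has projective dimension one, the answer is contained in~\cite{HRS96,CGM07}. For any finite projective dimension it was found by \v{S}\v{t}ov\'\i\v{c}ek~\cite{St14}. One needs the module $C=\Hom_\G(T,W)$, where $W$ is an injective cogenerator, and the modules which arise in this way are exactly the big cotilting modules. The purpose of this paper is to give a simpler proof of that result, which we state in full as Theorem~\ref{thm:main}.

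\smallskip

The difficult direction leads from $C$ to $\G$. In~\cite{St14}, a cotorsion pair gives a model structure, the model structure gives a $t$-structure, and $\G$ is its heart. The derived equivalence comes from resolution dimensions in both abelian categories. Exactness of direct limits comes from a Gabriel quotient of a functor category, together with the theorem that cotilting modules are pure-injective~\cite{Baz03,St06}. The derived equivalence has since been streamlined and generalized in~\cite{FMS17,NSZ19,PV18,PS21}, again starting from a $t$-structure. The shortest complete route that we know in the literature combines~\cite{FMS17} or~\cite{PS21} with the criterion for exactness of direct limits in~\cite{PS19a} and with~\cite{St06}.

We proceed in a different order, and prove first that $\G$ is a Grothendieck category. We define $\G$ as the abelian category whose injectives form $\Prod C$. Its direct limits are exact because one short exact sequence of modules splits (Corollary~\ref{cor:limit}). The splitting follows from the closure of the cotilting class under direct limits, which we prove from the definition and without any use of purity (Theorem~\ref{thm:direct-limits}).

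Once $\G$ is known to be a Grothendieck category, complexes have injective resolutions and the derived equivalence takes a few lines: the counit of an adjunction is invertible on these resolutions, and the left adjoint kills no non-zero complex (Theorem~\ref{thm:converse}). The $t$-structure is then obtained by transport of structure. The passage from $\G$ to $C$ (Theorem~\ref{thm:forward}) also becomes shorter. An orthogonality argument shows that the projective dimension of $T$ equals the injective dimension of $C$. It serves both directions and replaces the Brown--Comenetz duality and homotopy limits of~\cite{St14}.

\smallskip

Several ingredients are due to others. The description of $\G$ by finitely presented functors, with its adjunction, is the one of Positselski and \v{S}\v{t}ov\'\i\v{c}ek~\cite[\S1]{PS19b} and is based on Freyd's work~\cite{Fre66}. The map in Corollary~\ref{cor:limit} is a version for directed sets of their limit terms~\cite{PS19a}. Section~\ref{sec:limits} follows the strategy of~\cite{Baz03,St06}, which combines Hunter's counting argument~\cite{Hun76} with a downward induction. We apply it to a variant of the tree modules of Sl\'avik, Trlifaj and \v{S}aroch~\cite{ST14,Sar17}. What we contribute is the form of this argument without purity, the direct passage from it to exactness of direct limits, and the resulting short treatment of the equivalences.

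We use only general facts on abelian, derived and model categories, and recall them where they are needed. The cotilting model structure of~\cite[Theorem~3.17]{St14}, which is a tool there, is neither used nor reproved.

\section{From a tilting object to a big cotilting module}
\label{sec:forward}

Modules are right modules over a unital ring. We write $\Cx(\G)$ and $\D(\G)$ for the category of complexes and the unbounded derived category of $\G$, and $\Cx(R)$ and $\D(R)$ if $\G=\ModR$. The suspension is $\Sigma$, and $\D^{\le m}$, $\D^{\ge m}$ consist of the complexes with cohomology only in the indicated degrees. The injective objects of $\G$ form the category $\Inj\G$, and $\Prod C$ consists of the direct summands of powers of $C$.

\begin{defn}
An object $T$ of a Grothendieck category $\G$ is \emph{tilting} if some triangle equivalence $\D(\G)\to\D(R)$, for some ring $R$, takes $T$ to $R$. We write $\pd T\le n$ if $\Ext^{n+1}_\G(T,-)=0$. All higher Ext functors then vanish as well.
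\end{defn}

\begin{defn}[\cite{AC01}]
A module $C$ is \emph{big $n$-cotilting} if:
\begin{enumerate}
\item[(BC1)] its injective dimension is at most $n$;
\item[(BC2)] $\Ext^j_R(C^I,C)=0$ for all sets $I$ and all $j>0$;
\item[(BC3)] some injective cogenerator $Q$ of $\ModR$ has a finite resolution $0\to C_r\to\dots\to C_0\to Q\to0$ with all $C_i\in\Prod C$.
\end{enumerate}
\end{defn}

This section proves the following half of the correspondence.

\begin{thm}\label{thm:forward}
Let $T$ be a tilting object and $W$ an injective cogenerator of a Grothendieck category $\G$. Put $R=\End_\G(T)$, $U=\Hom_\G(T,-)$ and $C=UW$.
\begin{enumerate}
\item The functor $\RU\colon\D(\G)\to\D(R)$ is a triangle equivalence taking $T$ to $R$ and $W$ to $C$, and $U$ restricts to an equivalence $\Inj\G\to\Prod C$.
\item If $\pd T\le n$, then $C$ is big $n$-cotilting.
\end{enumerate}
\end{thm}

We first recall the two standard model structures on complexes. In both, the weak equivalences are the quasi-isomorphisms. In the \emph{projective} structure on $\Cx(R)$, the fibrations are the epimorphisms, and cofibrant complexes have projective components~\cite[\S2.3]{Hov99}. In the \emph{injective} structure on $\Cx(\G)$, the fibrations are the epimorphisms with fibrant kernel~\cite[\S2]{Hov01}. Here $J$ is fibrant if it has injective components and morphisms into $J$ are the same in the homotopy category and in $\D(\G)$. Bounded below complexes of injectives are fibrant. We fix functorial cofibrant replacements $qY\to Y$ in $\Cx(R)$ and functorial fibrant replacements $Z\to\rho Z$ in $\Cx(\G)$.

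Let $T$ be any object of $\G$ and $R\to\End_\G(T)$ a ring homomorphism. The functor $U=\Hom_\G(T,-)\colon\G\to\ModR$ has a left adjoint $F$, with $FR=T$. A fibration in $\Cx(\G)$ splits in each degree, and a trivial fibration has in addition a contractible kernel. So $U$ preserves fibrations and trivial fibrations, that is, $(F,U)$ is a Quillen adjunction. The derived functors $\LF=Fq$ and $\RU=U\rho$ are adjoint triangle functors. The unit at a cofibrant $Y$ is $Y\to UFY\to U\rho FY$, and the counit at a fibrant $J$ is $FqUJ\to FUJ\to J$. We shall also use the isomorphisms
\begin{align}
H^i(\RU Z)&\cong\Hom_{\D(\G)}(T,\Sigma^iZ),\label{eq:T}\\
\Hom_{\D(\G)}(Z,\Sigma^iE)&\cong\Hom_\G(H^{-i}Z,E)\qquad(E\in\Inj\G).\label{eq:inj}
\end{align}
The second one applies to module categories too.

\begin{lem}\label{lem:criterion}
If the counit is invertible and $\LF$ kills no non-zero object, then $\LF$ and $\RU$ are mutually inverse equivalences. The same holds if the unit is invertible and $\RU$ kills no non-zero object.
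\end{lem}

\begin{proof}
In the first case, the triangle identity shows that $\LF$ inverts the unit. So it kills the cone of the unit, and this cone is zero. The second case is dual.
\end{proof}

\begin{lem}\label{lem:dimension}
Assume that $\RU$ is an equivalence. Let $W\in\G$ be an injective cogenerator and $C=UW$. For $n\ge0$ the following are equivalent:
\begin{enumerate}
\item $\pd T\le n$;
\item $\RU(\D^{\le0})\subseteq\D^{\le n}$;
\item $\LF(\D^{\ge0})\subseteq\D^{\ge-n}$;
\item $C$ has injective dimension at most $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1)$\Leftrightarrow$(2). If $J\in\D^{\le0}$ is fibrant, then $J^0\to J^1\to\cdots$ is an injective coresolution of the cocycle object $Z^0(J)$. Hence $H^i(UJ)\cong\Ext^i_\G(T,Z^0(J))$ for $i\ge1$, and (1) implies (2). The converse follows from~\eqref{eq:T}.

(2)$\Leftrightarrow$(3). The two functors are mutually inverse, so
\[ \Hom_{\D(R)}(\RU Z,Y)\cong\Hom_{\D(\G)}(Z,\LF Y). \]
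Condition (2) says that the left side vanishes for all $Z\in\D^{\le0}$ and $Y\in\D^{\ge n+1}$. Condition (3) says the same of the right side.

(3)$\Leftrightarrow$(4). By~\eqref{eq:inj} and adjunction, $\Hom_\G(H^{-i}\LF Y,W)\cong\Hom_{\D(R)}(Y,\Sigma^iC)$. Thus (3) says that the last group vanishes for $Y\in\D^{\ge0}$ and $i>n$. This is true if $C$ has an injective coresolution of length $n$. Conversely, taking for $Y$ a module and $i=n+1$ gives~(4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forward}]
(1) We use the classical argument of~\cite{Kel94}. Like a ring in its derived category, $T$ is a compact generator of $\D(\G)$ with $\Hom_{\D(\G)}(T,\Sigma^iT)=0$ for $i\ne0$. By~\eqref{eq:T}, the functor $\RU$ preserves coproducts and kills no non-zero object, and the unit $R\to\RU T$ is invertible. The complexes at which the unit is invertible form a triangulated subcategory which is closed under coproducts and contains $R$. So they exhaust $\D(R)$, and Lemma~\ref{lem:criterion} applies.

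On injective objects $\RU$ agrees with $U$, so $U$ is fully faithful there. We have $U(W^I)=C^I$, and idempotents split in $\Inj\G=\Prod W$. Hence $U\colon\Inj\G\to\Prod C$ is an equivalence.

(2) Lemma~\ref{lem:dimension} gives (BC1). For (BC2), note that $\Ext^j_R(C^I,C)\cong\Ext^j_\G(W^I,W)$, which is zero for $j>0$.

For (BC3), take an injective cogenerator $Q$ of $\ModR$. The cohomology of $\LF Q$ lies in degrees $\le0$, and by Lemma~\ref{lem:dimension} in degrees $\ge-n$. Represent $\LF Q$ by a complex of injectives $J=(J^{-n}\to J^{-n+1}\to\cdots)$. It is exact in positive degrees, so for every $A\in\G$
\begin{align*}
\Ext^1_\G(A,Z^0(J))&\cong\Hom_{\D(\G)}(A,\Sigma J)\cong\Hom_{\D(R)}(\RU A,\Sigma Q)\\
&\cong\Hom_R(H^{-1}\RU A,Q)=0.
\end{align*}
Thus $Z^0(J)$ is injective, and $\LF Q$ is also represented by the bounded complex of injectives $J^{-n}\to\dots\to J^{-1}\to Z^0(J)$. Applying $U$ to it gives a finite resolution of $Q$ by modules in $\Prod C$.
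\end{proof}

\section{Direct limits in a cotilting class}
\label{sec:limits}

Throughout this section $C$ is a big $n$-cotilting $R$-module. For $d\ge0$ put
\[ \X_d=\{M\in\ModR\mid\Ext^j_R(M,C)=0\text{ for all }j>d\}. \]
Then $\X_0\subseteq\X_1\subseteq\dots\subseteq\X_n=\ModR$. The \emph{cotilting class} $\X=\X_0$ contains the projective modules and $\Prod C$. Our aim is a direct proof of the following result of~\cite{Baz03,St06}.

\begin{thm}\label{thm:direct-limits}
The class $\X$ is closed under direct limits.
\end{thm}

Dimension shifting will always be used in this form: if $d\ge1$ and $B$ is a submodule of $P\in\X_{d-1}$, then
\begin{equation}\label{eq:shift}
B\in\X_{d-1}\quad\Longleftrightarrow\quad P/B\in\X_d.
\end{equation}
We begin with two well-known closure properties (compare~\cite{AC01,Baz04}).

\begin{lem}\label{lem:closure}\leavevmode
\begin{enumerate}
\item If $0\to M\to X^0\to X^1\to\cdots$ is exact and all $X^i\in\X$, then $M\in\X$.
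\item Every $\X_d$ is closed under products.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The $n$-th cosyzygy of $M$ in this sequence lies in $\X_n$. Apply~\eqref{eq:shift} $n$ times.

(2) Let $X\in\X$. The functor $\Hom_R(X,-)$ preserves the exactness of the resolution in (BC3), so every map $X\to Q$ lifts to $C_0$. Therefore the evaluation map $X\to C^{\Hom_R(X,C)}$ is injective. Every map $X\to C$ extends along it, so its cokernel lies in $\X$ by (BC2). By iteration, $X$ has an infinite coresolution by powers of $C$. A product of such coresolutions is of the same kind, so $\X$ is closed under products by (1).

For $d\ge1$, write each member of a family in $\X_d$ as a quotient of a projective module. The kernels lie in $\X_{d-1}$. Take the product of these short exact sequences, and use induction on $d$ and~\eqref{eq:shift}.
\end{proof}

The next lemma has nothing to do with $C$. It is a variant of the tree module construction of~\cite{ST14,Sar17}. We write $\Pow(\kappa)$ for the power set of $\kappa$.

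\begin{lem}\label{lem:tree}
Let $(M_\alpha,f_{\beta\alpha})_{\alpha\le\beta<\lambda}$ be a direct system of modules indexed by a limit ordinal, with direct limit $M$. There are arbitrarily large cardinals $\kappa$ for which there exist modules $A\subseteq B\subseteq P$ such that:
\begin{enumerate}
\item $P$ is a product of copies of the modules $M_\alpha$, and $B$ is a directed union of submodules isomorphic to such products;
\item $|A|\le\kappa$ and $B/A\cong M^{(2^\kappa)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Take any infinite cardinal $\kappa_0$ which bounds $|\lambda|$ and all $|M_\alpha|$. Put $\kappa_\alpha=\sup_{\beta<\alpha}2^{\kappa_\beta}$ for $0<\alpha\le\lambda$, and $\kappa=\kappa_\lambda=\bigcup_{\alpha<\lambda}\kappa_\alpha$. Define
\[ P=\prod_{\beta<\lambda}M_\beta^{\Pow(\kappa_\beta)},\qquad
P_{<\alpha}=\prod_{\beta<\alpha}M_\beta^{\Pow(\kappa_\beta)}\subseteq P,\qquad
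A=\bigcup_{\alpha<\lambda}P_{<\alpha}. \]
The product $P_{<\alpha}$ has at most $\kappa_\alpha$ factors, each of size at most $\kappa_0$. Hence $|P_{<\alpha}|\le2^{\kappa_\alpha}\le\kappa$, and so $|A|\le\kappa$.

For $S\subseteq\kappa$ and $x\in M_\alpha$, let $e_{\alpha,S}(x)\in P$ have the entry $f_{\beta\alpha}(x)$ in position $(\beta,S\cap\kappa_\beta)$ for each $\beta\ge\alpha$, and zeros elsewhere. Then
\begin{equation}\label{eq:thread}
e_{\alpha,S}(x)-e_{\beta,S}(f_{\beta\alpha}(x))\in P_{<\beta}\qquad(\alpha\le\beta),
\end{equation}
so the maps $e_{\alpha,S}$ induce a homomorphism $e\colon M^{(\Pow(\kappa))}\to P/A$. Let $B/A$ be its image.

Let $\sigma\subseteq\Pow(\kappa)$ be finite. For all large $\alpha$, the sets $S\cap\kappa_\alpha$ with $S\in\sigma$ are pairwise distinct; we then say that $\alpha$ separates $\sigma$. In that case, for every $\beta\ge\alpha$, the entry of $\sum_{S\in\sigma}e_{\alpha,S}(x_S)$ in position $(\beta,S\cap\kappa_\beta)$ is $f_{\beta\alpha}(x_S)$.

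Taking $\beta$ large, we see that this sum lies in $A$ only if every $x_S$ becomes zero in $M$. So $e$ is injective, which proves (2). Taking $\beta=\alpha$, we see that
\[ B_{\sigma,\alpha}:=P_{<\alpha}+\sum_{S\in\sigma}e_{\alpha,S}(M_\alpha)\;\cong\;P_{<\alpha}\times M_\alpha^\sigma. \]
By~\eqref{eq:thread}, these submodules increase with $\sigma$ and with the separating ordinal $\alpha$. Their union is $B$, which proves (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:direct-limits}]
The class $\X_n$ is closed under direct limits. Assume that $\X_d$ is, for some $d\ge1$. We show that $\X_{d-1}$ is as well. By Iwamura's lemma, closure under direct limits can be tested on well-ordered systems~\cite[1.6 and 1.7]{AR94}. So let $M$ be the direct limit of a system in $\X_{d-1}$ indexed by a limit ordinal. Since $M\in\X_d$, we only have to prove that $\Ext^d_R(M,C)=0$.

Choose $A\subseteq B\subseteq P$ as in Lemma~\ref{lem:tree}, with $\kappa$ infinite and $\kappa\ge|R|,|C|$. By Lemma~\ref{lem:closure}(2), we have $P\in\X_{d-1}$, and $B$ is a directed union of submodules $B_i\in\X_{d-1}$. Each $P/B_i$ lies in $\X_d$ by~\eqref{eq:shift}, and hence so does $P/B=\varinjlim P/B_i$. Using~\eqref{eq:shift} again, we get $B\in\X_{d-1}$. Consequently the connecting map
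\[ \Ext^{d-1}_R(A,C)\longrightarrow\Ext^d_R(B/A,C)\cong\Ext^d_R(M,C)^{2^\kappa} \]
is surjective. The module $A$ has a resolution by free modules of rank at most $\kappa$, so the source has at most $|C|^\kappa\le2^\kappa$ elements. If $\Ext^d_R(M,C)$ were non-zero, the target would have at least $2^{2^\kappa}$ elements, which is impossible.
\end{proof}

The main theorem needs only the following consequence. For an element $i$ of a poset $I$, let ${\uparrow}i=\{j\in I\mid j\ge i\}$.

\begin{cor}\label{cor:limit}
For every directed poset $I$, there is a homomorphism $\Lambda\colon C^I\to C$ which is a retraction of the diagonal and vanishes on $C^{I\setminus{\uparrow}i}$ for all $i\in I$.
\end{cor}

\begin{proof}
The diagonals $C\to C^{{\uparrow}i}$ are split monomorphisms with cokernels in $\Prod C$. They are compatible with the projections $C^{{\uparrow}i}\to C^{{\uparrow}k}$ for $i\le k$. Their direct limit $C\to\varinjlim C^{{\uparrow}i}$ is a monomorphism whose cokernel lies in $\X$ by Theorem~\ref{thm:direct-limits}, so it has a retraction. Compose this retraction with the canonical map $C^I\to\varinjlim C^{{\uparrow}i}$.
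\end{proof}

\begin{rem}
Theorem~\ref{thm:direct-limits} also gives $C^I/C^{(I)}\in\X$, so the summation map $C^{(I)}\to C$ extends to $C^I$. By~\cite[Theorem~7.1]{JL89}, this means that $C$ is pure-injective. Pure-injectivity is thus a by-product of the argument.
\end{rem}

\section{The Grothendieck category of a big cotilting module}
\label{sec:converse}

We keep the big $n$-cotilting module $C$ and turn to the converse of Theorem~\ref{thm:forward}.

\subsection{The category and the adjunction}

An additive functor $\mathcal{P}\to\Ab$ is \emph{finitely presented} if it is the cokernel of a map between representable functors. We use Freyd's lemma~\cite[\S1]{Fre66}: if $\mathcal{P}$ is an idempotent complete additive category with weak cokernels, then these functors form an abelian category with enough projectives. Exactness is tested objectwise, and the projectives are the representable functors.

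\begin{constr}[{\cite[\S1]{PS19b}}]\label{constr:G}
For a module $M$, let $h_M$ be the restriction of $\Hom_R(M,-)$ to $\Prod C$. Every map from $M$ to a module in $\Prod C$ factors through the evaluation map $M\to C^{\Hom_R(M,C)}$. Applied to cokernels, this shows that $\Prod C$ has weak cokernels. Applied to $M$ and then to the cokernel of its evaluation map, it shows that $h_M$ is finitely presented.

Let $\G_C$ be the opposite of the category of finitely presented functors $\Prod C\to\Ab$. We define
\[ F\colon\ModR\to\G_C,\quad M\mapsto h_M,\qquad\text{and put}\quad T=FR,\quad W=FC. \]
The ring $R=\End_R(R)$ acts on $T$ through $F$, so we also have the functor $U=\Hom_{\G_C}(T,-)\colon\G_C\to\ModR$.
\end{constr}

\begin{lem}\label{lem:G}\leavevmode
\begin{enumerate}
\item $\G_C$ is an abelian category with coproducts. The object $W$ is an injective cogenerator, and $F(C^I)=W^I$ for every set $I$.
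\item $F$ is left adjoint to $U$, and this adjunction restricts to an equivalence between $\Prod C$ and $\Inj\G_C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Freyd's lemma, $\G_C$ is abelian with enough injectives, and these are the objects $FP$ with $P\in\Prod C$. Products in $\Ab$ are exact and $\prod_ih_{P_i}=h_{\bigoplus_iP_i}$. So a product of finitely presented functors is the cokernel of a map $h_{M'}\to h_M$, and is again finitely presented. Hence $\G_C$ has coproducts.

The Yoneda lemma gives $\Hom_{\G_C}(A,FP)=A(P)$. Each finitely presented functor $A$ preserves products, as representable functors do. It follows that $F(C^I)=W^I$, and so $W$ is a cogenerator.

(2) Identify each $m\in M$ with a map $R\to M$, and consider the natural map
\[ \Hom_{\G_C}(FM,A)\longrightarrow\Hom_R(M,UA),\qquad f\longmapsto(m\mapsto f\circ Fm). \]
If $A=FP$ with $P\in\Prod C$, then $UA=P$ and both sides equal $\Hom_R(M,P)$, by the Yoneda lemma. Both sides are left exact in $A$, so the map is bijective for all $A$. The unit $P\to UFP$ is invertible, which gives the last claim.
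\end{proof}

\subsection{Exact direct limits and the derived equivalence}

\begin{thm}\label{thm:converse}
The category $\G_C$ is a Grothendieck category, and $T$ is a tilting object with $\pd T\le n$. The ring homomorphism $R\to\End_{\G_C}(T)$ is bijective, and $UW\cong C$.
\end{thm}

\begin{proof}
Write $\G=\G_C$. The isomorphism $UW\cong C$ is part of Lemma~\ref{lem:G}.

\emph{Direct limits are exact.} They are always right exact, so consider a direct system of monomorphisms $u_i\colon A_i\to B_i$, indexed by $I$, with transition maps $b_{ji}\colon B_i\to B_j$. Since $W$ is a cogenerator, it suffices to extend each morphism $\varinjlim A_i\to W$ to $\varinjlim B_i$. Let $f_i\colon A_i\to W$ be its components.

Take $\Lambda$ from Corollary~\ref{cor:limit}. Given morphisms $x_j\colon B\to W$, defined for all sufficiently large $j\in I$, set the missing ones to zero and let $\operatorname{Lim}_jx_j$ be the composite
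\[ B\xrightarrow{(x_j)}W^I\xrightarrow{F\Lambda}W. \]
This operation commutes with precomposition. By the two properties of $\Lambda$, it takes the same value on families that agree on some ${\uparrow}i$, and it sends a constant family to its value.

As $W$ is injective, we may choose $g_j\colon B_j\to W$ with $g_ju_j=f_j$. Put
\[ g'_i=\operatorname{Lim}_j(g_jb_{ji})\colon B_i\to W. \]
For $i\le k$ we get $g'_kb_{ki}=\operatorname{Lim}_j(g_jb_{ji})=g'_i$. Moreover $g_jb_{ji}u_i=f_i$ for all $j\ge i$, so $g'_iu_i=f_i$. The $g'_i$ therefore define the required extension.

\emph{There is a set of generators.} We use the generators of~\cite[Lemma~3.5]{CGM07}. The left adjoint $F$ preserves coproducts and epimorphisms, so each injective $FP$ is a quotient of some $T^{(I)}$. Thus every object is a quotient of a subobject $S$ of some $T^{(I)}$. Since direct limits are exact, $S$ is the sum of its intersections with the finite subcoproducts. Hence the subobjects of the objects $T^k$, $k\in\mathbb{N}$, generate $\G$. They form a set, because a subobject of $T^k$ is determined by the morphisms $T^k\to W$ that vanish on it.

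So $\G$ is a Grothendieck category, and the derived functors $\LF$ and $\RU$ of Section~\ref{sec:forward} are available.

\emph{The derived functors are equivalences.} Let $N$ be an acyclic complex with components in $\X$. Its cocycles lie in $\X$ by Lemma~\ref{lem:closure}(1), so $\Hom_R(N,C)\cong\Hom_\G(FN,W)$ is acyclic. Therefore $FN$ is acyclic. Taking for $N$ the cone of $qY\to Y$, we obtain:
\begin{equation}\label{eq:acyclic}
FqY\to FY\text{ is a quasi-isomorphism if $Y$ has components in }\X.
\end{equation}
If $J\in\Cx(\G)$ is fibrant, then by Lemma~\ref{lem:G}(2) the complex $UJ$ has components in $\Prod C$ and $FUJ\cong J$. By~\eqref{eq:acyclic}, the counit $FqUJ\to J$ is invertible in $\D(\G)$.

Suppose that $\LF Y=0$. By adjunction, $\Hom_{\D(R)}(Y,\Sigma^iC)=0$ for all $i$. The same then holds with $C$ replaced by any module in $\Prod C$, and hence, by (BC3), with $C$ replaced by $Q$. So $Y$ is acyclic by~\eqref{eq:inj}.

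Lemma~\ref{lem:criterion} now shows that $\RU$ is an equivalence. In particular the unit $R\to\RU T$ is invertible. Thus $T$ is tilting, and in degree zero we find that $R\to\End_\G(T)$ is bijective. Finally, $\pd T\le n$ by (BC1) and Lemma~\ref{lem:dimension}.
\end{proof}

We shall not need the next result, which is \cite[Theorem~6.7]{St14}, but it follows at once.

\begin{cor}
If $Z\in\G_C$ is compact in $\D(\G_C)$, then $\Ext^m_{\G_C}(Z,-)$ preserves direct limits for all $m$ and vanishes for $m\gg0$. In particular, $T$ is finitely presentable.
\end{cor}

\begin{proof}
The compact objects form the thick subcategory generated by $T$. Both properties, stated for the functors $\Hom_{\D(\G_C)}(Z,\Sigma^m-)$ on $\G_C$, pass to shifts, cones and summands. So we may take $Z=T$, for which the vanishing is known. Given a direct system $(A_i)$, the complex $Y=\varinjlim U\rho A_i$ has components in $\X$ by Theorem~\ref{thm:direct-limits}. By~\eqref{eq:acyclic}, $\LF Y\cong\varinjlim\rho A_i\cong\varinjlim A_i$ in $\D(\G_C)$. The invertible unit $Y\to\RU(\varinjlim A_i)$ induces on cohomology the canonical maps $\varinjlim\Ext^m(T,A_i)\to\Ext^m(T,\varinjlim A_i)$.
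\end{proof}

\section{The Quillen equivalence and the derivators}
\label{sec:derivators}

The derivator $\mathbb{D}_\G$ of a Grothendieck category assigns to a small category $I$ the derived category $\D(\G^I)$. This is the localization of $\Cx(\G)^I$ at the objectwise quasi-isomorphisms. Functors and natural transformations between small categories act by restriction. We write $\mathbb{D}_R$ if $\G=\ModR$. A morphism of derivators is an \emph{equivalence} if all its components are equivalences. The derivators $\mathbb{D}_\G$ are strong and stable, and the components of an equivalence between such derivators are triangle equivalences~\cite{Cis03,Gro13}.

The following is a formal consequence of Section~\ref{sec:forward}, by the standard argument for Quillen equivalences.

\begin{thm}\label{thm:derivators}
Let $T$ be a tilting object of a Grothendieck category $\G$, and $R=\End_\G(T)$. Then $U=\Hom_\G(T,-)$ is a right Quillen equivalence from $\Cx(\G)$, with the injective model structure, to $\Cx(R)$, with the projective one. It induces an equivalence $\mathbb{D}_\G\to\mathbb{D}_R$ whose component at the terminal category is $\RU$.
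\end{thm}

\begin{proof}
We have seen that $(F,U)$ is a Quillen adjunction whose derived functors are equivalences. Such an adjunction is a Quillen equivalence~\cite[Proposition~1.3.13]{Hov99}.

The functors $U\rho$ and $Fq$ preserve quasi-isomorphisms. Since the derived counit and unit are invertible, we have natural quasi-isomorphisms
\[ FqU\rho Z\longrightarrow\rho Z\longleftarrow Z,\qquad Y\longleftarrow qY\longrightarrow U\rho FqY. \]
Apply these functors and transformations objectwise to $I$-shaped diagrams. This gives mutually inverse equivalences between $\D(\G^I)$ and $\D((\ModR)^I)$. Being defined objectwise, they commute strictly with restriction along functors and along natural transformations.
\end{proof}

\section{The correspondence}
\label{sec:main}

Two triples, each consisting of a category and two of its objects, are called \emph{equivalent} if some equivalence of the categories matches the objects, in order, up to isomorphism. We can now assemble the theorem of~\cite{St14} (Theorems~1.7, 3.13, 4.5, 5.21, 6.2 and~6.8 there).

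\begin{thm}\label{thm:main}
Fix $n\ge0$, and consider up to equivalence:
\begin{enumerate}
\item[(i)] triples $(\G,T,W)$ of a Grothendieck category, a tilting object with $\pd T\le n$, and an injective cogenerator;
\item[(ii)] triples $(\ModR,R,C)$, where $R$ is a ring and $C$ is a big $n$-cotilting module.
\end{enumerate}
Passing from \textup{(i)} to $R=\End_\G(T)$ and $C=\Hom_\G(T,W)$, and from \textup{(ii)} to $(\G_C,FR,FC)$, gives mutually inverse bijections. For corresponding triples, the following hold.
\begin{enumerate}
\item The functor $\mathbf{R}\!\Hom_\G(T,-)\colon\D(\G)\to\D(R)$ is a triangle equivalence taking $T$ to $R$ and $W$ to $C$.
\item It is induced by a Quillen equivalence between the injective model structure on $\Cx(\G)$ and the projective one on $\Cx(R)$, and it underlies an equivalence of strong stable derivators $\mathbb{D}_\G\simeq\mathbb{D}_R$.
\item The classes
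\begin{align*}
\mathcal{D}_C^{\le0}&=\{Y\mid\Hom_{\D(R)}(Y,\Sigma^iC)=0\text{ for all }i<0\},\\
\mathcal{D}_C^{\ge0}&=\{Y\mid\Hom_{\D(R)}(Y,\Sigma^iC)=0\text{ for all }i>0\}
\end{align*}
form a $t$-structure on $\D(R)$. If $\mathcal{H}$ is its heart, then $(\G,T,W)$ is equivalent to $(\mathcal{H},R,C)$, and the inclusion of $\mathcal{H}$ extends to a triangle equivalence $\D(\mathcal{H})\to\D(R)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorems~\ref{thm:forward} and~\ref{thm:converse}, both assignments produce triples of the stated kind. They respect equivalence. Indeed, an equivalence of triples in (i) induces compatible isomorphisms of the rings and of the modules. An equivalence of triples in (ii) restricts to the categories $\Prod C$ and matches the functors $h_R$ and $h_C$. Theorem~\ref{thm:converse} also shows that going from (ii) to (i) and back gives an equivalent triple.

Now start with $(\G,T,W)$. By Theorem~\ref{thm:forward}, $U\colon\Inj\G\to\Prod C$ has a quasi-inverse $V$. For $A\in\G$ put $\Phi A=\Hom_\G(A,V-)$. An injective copresentation $0\to A\to E^0\to E^1$ gives a presentation $h_{UE^1}\to h_{UE^0}\to\Phi A\to0$. So $\Phi$ is a functor $\G\to\G_C$. It is exact, and it restricts to an equivalence on injective objects.

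By the Yoneda lemma, $\Hom_\G(A,E)\to\Hom_{\G_C}(\Phi A,\Phi E)$ is bijective when $E$ is injective. In both categories, every object is the kernel of a map between injectives. Hence $\Phi$ is fully faithful and essentially surjective. Since $\Phi T=UV\cong h_R$ and $\Phi W\cong h_C$, the triple $(\G,T,W)$ is equivalent to $(\G_C,FR,FC)$. This establishes the bijection.

Parts (1) and (2) are Theorems~\ref{thm:forward} and~\ref{thm:derivators}. For (3), formula~\eqref{eq:inj} shows that $\D^{\le0}$ and $\D^{\ge0}$ in $\D(\G)$ are described by the displayed conditions with $W$ in place of $C$. So the equivalence in (1) carries the standard $t$-structure to $(\mathcal{D}_C^{\le0},\mathcal{D}_C^{\ge0})$, and carries $\G$ onto $\mathcal{H}$. Under this identification of $\G$ with $\mathcal{H}$, it is the required extension.
\end{proof}

\end{document}
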